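\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\theoremstyle{definition}
\newtheorem*{exam}{Example}
\newtheorem{assu}[prop]{Assumption}
\numberwithin{equation}{section}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\G{{\mathbb G}}
\def\PP{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\Br{{\rm Br}}
\def\Pic{{\rm Pic}}
\def\inv{{\rm inv}}
\def\ev{{\rm ev}}
\def\disc{{\rm disc}}
\def\Nm{{\rm N}}

\begin{document}
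\title[Brauer--Manin obstructions without factoring]
{Brauer--Manin obstructions in polynomial time, without factoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider varieties of bounded degree with torsion-free geometric Picard
group, over number fields of bounded degree. We compute their Brauer classes
of bounded order, and the pairing with adelic points, in expected polynomial
time and without factoring. Given the bad primes, we compute the associated
Brauer--Manin set in expected polynomial time. The exponent is absolute.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

For a smooth projective geometrically irreducible variety $X$ over a number
field $k$, Manin \cite{manin} used the reciprocity law to define subsets
$$X(k)\subset X(\A_k)^{\Br}\subset X(\A_k)^{\mathrm{Br.alg}}\subset X(\A_k).$$
They explain many failures of the Hasse principle and of weak approximation.
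One would like to compute them, and to know what this costs.

Kresch and Tschinkel \cite{kt08} proved that $X(\A_k)^{\mathrm{Br.alg}}$ is
effectively computable when $\Pic(X_{\bar k})$ is torsion free and given by
explicit divisors; see also Bright and Swinnerton-Dyer \cite{bsd}.
Transcendental classes of bounded order on surfaces were treated in
\cite{kt11}, and the whole Brauer group of a K3 surface of degree $2$ in
\cite{hkt}. For the computation of the Picard group itself, see \cite{ptvl}.

These papers give no polynomial bound on the running time. The procedure of
\cite{kt08} trivializes a $3$-cocycle by computing $S$-units in a splitting
field. It needs the primes at which various auxiliary functions degenerate, and
it enumerates residue classes modulo powers of these primes. The first step
cannot be replaced by a universal formula, even for diagonal cubic surfaces
\cite{uematsu}.

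We show (Theorem \ref{main}) that all three costs can be avoided. Bound the
degree of $k$ and the number and degrees of the variables and equations, and
consider all Brauer classes, algebraic or not, of a bounded order modulo
constants. For an input of $h$ bits we obtain the following in expected time
$O(h^c)$, where $c$ is an absolute constant:
\begin{itemize}
\item Azumaya algebras for these classes, on the Weil restriction of $X$ to
$\Q$, from the equations alone;
\item their pairing with an adelic point, given modulo powers of an
\emph{unfactored} multiple of the bad primes;
\item the set that they cut out, if the bad primes are listed.
\end{itemize}
No oracle and no unproved hypothesis is used, and $k$ is part of the input.
Thus the Brauer--Manin pairing, like the Jacobi symbol, can be evaluated
without knowing the primes over which it is a sum. The result covers the set
$X(\A_k)^{\mathrm{Br.alg}}$ of \cite{kt08}. It covers the full Brauer--Manin
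set when $H^2(X,\cO_X)=0$, with no information on the Picard group as input.
If the bad primes are not supplied, the third task is as hard as factoring
(Remark \ref{remafactor}).

The method is laid out in Section \ref{sec:procedure}. In a family, the
obstruction to a universal Brauer class lies in $H^3$ of the base. We kill it
on a cover to which rational points lift in polynomial time. The norm residue
theorem reduces this to a problem about symbols over a fixed cyclotomic field.
There we combine three known tools: Kalai's random factored numbers
\cite{kalai}, the splitting of matrix algebras by Ivanyos, R\'onyai and Schicho
\cite{irs}, and Gras's filtration of the class group of a cyclic extension
\cite{gras}, whose quadratic case was shown to run in polynomial time in
\cite{lagarias}, \cite{bs}. The idea of trading an unfactored number for a
random prime comes from \cite{ps}, \cite{aem}.

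The result has two limitations. The algorithms use finite tables depending on
the bounds; we prove that these exist, but neither construct them nor estimate
the implied constants. And when $H^2(X,\cO_X)\ne0$ we do not treat
transcendental classes of unbounded order.

\section{Preliminaries}
\label{sec:prelim}

Positive integers $d$ and $n$ are fixed throughout.

\begin{assu}
\label{assumption}
The input consists of a number field $k=\Q[\theta]/(g)$, with
$g\in\Z[\theta]$ monic of degree at most $d$, and a subscheme
$X\subset\PP^N_k$, $N\le d$, defined by at most $d$ forms of degree at most
$d$. We assume that $X$ is smooth and geometrically irreducible, and that the
Picard group of $\bar X=X_{\bar k}$ is torsion free.
\end{assu}

A prime $p$ is \emph{bad} if it divides $n\,\disc(g)$, or if the closure of $X$
in $\PP^N_{\cO_k}$ is not smooth at some place above $p$. By \emph{Picard
data} we mean an extension $K/k$ of degree at most $d$, with at most $d$
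effective divisors on $X_K$ that generate $\Pic(\bar X)$, each defined by at
most $d$ forms of degree at most $d$. They will be used only to single out the
algebraic classes.

\begin{exam}
For suitable $d$, Assumption \ref{assumption} admits all del Pezzo surfaces,
all K3 surfaces of a given degree, and all smooth complete intersections of
given multidegree and given dimension $\ge2$, over all number fields of a given
degree.
\end{exam}

\subsection*{Efficient algorithms}
\emph{Bounded} means bounded in terms of the data that have been fixed. We call
a randomized algorithm \emph{efficient} if its answer is always correct and if,
on an input of $h$ bits, it has expected running time $O(h^c)$ and an output of
$O(h)$ bits. The implied constants are bounded, while $c$ is absolute. Because
of the condition on the output, a composite of boundedly many efficient
algorithms is efficient.

We use the standard algorithms freely \cite{lenstra}, \cite{vangent}: primality
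testing, lattice reduction, and factorization of polynomials over $\Q$ and over
finite fields. In number fields of bounded degree we can efficiently find the
ring of integers, given the primes dividing the discriminant of an order. We
can then compute with ideals, decompose a given prime, and replace an ideal by
an equivalent integral one of norm $O(|\disc|^{1/2})$, called \emph{reduced}.
By repeated gcds we can write given ideals as products of powers of pairwise
coprime integral ideals.

Now let $F=\Q(\mu_m)$ be fixed. Let $\|x\|$ be the largest absolute value of a
conjugate of $x\in F$. We fix a generator of $\mu_m$. We write $(a,b)$ and
$(a,b,c)$ for cup products of Kummer classes modulo $m$, and also $(a,b)$ for
the corresponding cyclic algebra. The following can be done efficiently.
\begin{itemize}
\item[(F1)] Decide whether an ideal $\fa$ is principal, and if so find a
generator $x$ with $\|x\|^{[F:\Q]}\ll\Nm\fa$. Indeed, lattice reduction gives
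$z\in\fa$ satisfying this bound, and $z\fa^{-1}$ belongs to a fixed finite
list.
\item[(F2)] Given $\fa$ and a nonzero integral ideal $\fb$, find a prime
$\fq\nmid\fb$ and a generator of $\fa\fq$. Indeed, by the prime ideal theorem,
each ideal class contains a prime $\fq\nmid\fb$ of norm
$O((2+\log\Nm\fb)^2)$.
\item[(F3)] Compute $\inv_v(a,b)$ at a given place $v$. One uses the tame
symbol if $v\nmid m\infty$, and a table otherwise.
\end{itemize}

\subsection*{Points and covers}
Let $T$ be a fixed $\Q$-scheme of finite type. For an integer $\Delta\ge1$ put
$\Q_\Delta=\prod_{p\mid\Delta}\Q_p$ and $\Z_\Delta=\prod_{p\mid\Delta}\Z_p$. A
\emph{$\Delta$-adic point of degree $e$} of $T$ consists of an algebra
$L=\Q[z]/(P)$, with $P\in\Z[z]$ monic and separable of degree $e$, a point of
$T(L)$, and a homomorphism $\iota\colon L\to\Q_\Delta$. We specify $\iota$ by
an integer $z_0$ such that $|P(z_0)|_p<|P'(z_0)|_p^2$ for all $p\mid\Delta$.
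Newton's method then gives $\iota(z)$ to any precision, without factoring
$\Delta$. Conversely, any integer congruent to $\iota(z)$ modulo
$\Delta\,\disc(P)^2\Z_\Delta$ can serve as $z_0$.

\emph{Real points of degree $e$} are defined similarly, by a rational interval
isolating a root of $P$. On a smooth projective variety of degree $e$, points
of degree at most $e$ are dense among all $\Q_\Delta$-points and all
$\R$-points. To see this, take a general finite linear projection to a
projective space and approximate there.

Let $T'\to T$ be a fixed morphism of affine $\Q$-schemes of finite type. It is
\emph{feasible} on a subset of $T(\Q)$ if an efficient algorithm lifts each
point of the subset to $T'(\Q)$. It is \emph{locally feasible} if, for each
$e$, an efficient algorithm lifts each $\Delta$-adic point of degree $e$ to one
of bounded degree. Here $\Delta$ is part of the input, and the lift is defined
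over an $L$-algebra to which $\iota$ has been extended. Both notions are
compatible with composition and base change.

A \emph{stratification} of $T$ is the disjoint union of finitely many smooth
connected affine locally closed subschemes that partition $T$. It is feasible
on $T(\Q)$. It is also locally feasible, since $L$ is a product of fields. By
Noetherian induction, a cohomology class that vanishes over every residue field
of $T$ vanishes on some stratification.

\section{The Brauer--Manin obstruction}
\label{sec:Brauer}

Let $\Br_0(X)$ be the image of $\Br(k)$ in $\Br(X)$, and put
$$\Br_1(X)=\ker(\Br(X)\to\Br(\bar X)),\qquad
\Br^{(n)}(X)=\{A\in\Br(X)\mid nA\in\Br_0(X)\}.$$
For $B\subset\Br(X)$, let $X(\A_k)^B$ be the set of $x=(x_v)$ such that
$$\langle A,x\rangle:=\sum_v\inv_vA(x_v)$$
vanishes for all $A\in B$. For $B=\Br_1(X)$ this is
$X(\A_k)^{\mathrm{Br.alg}}$. We write $\Gamma_k$ for the absolute Galois group,
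and
$$Y=R_{k/\Q}X$$
for the Weil restriction, so that $Y(\A_\Q)=X(\A_k)$. The equalities of
Brauer--Manin sets that follow from part (ii) of the next lemma are due to Chen
and Huang \cite{ch}.

\begin{lemm}
\label{describe}
Let $X$ be as in Assumption \ref{assumption}.
\begin{itemize}
\item[(i)] There is a natural surjection
$H^2(\bar X,\mu_n)^{\Gamma_k}\to\Br^{(n)}(X)/\Br_0(X)$. An element has
algebraic image if and only if it lies in $\Pic(\bar X)/n$.
\item[(ii)] The group $\Pic(\bar Y)$ is torsion free. There is an isomorphism
$\Br(X)/\Br_0(X)\cong\Br(Y)/\Br_0(Y)$ that respects the algebraic parts and the
pairings with adelic points.
\end{itemize}
\end{lemm}

\begin{proof}
We have $H^1(\bar X,\mu_m)=\Pic(\bar X)[m]=0$ for all $m$, and
$H^3(k,\mu_\infty)=0$. The Hochschild--Serre spectral sequence therefore
identifies $H^2(\bar X,\mu_\infty)^{\Gamma_k}$ with the quotient of
$H^2(X,\mu_\infty)$ by the image of $\Br(k)$. By the Kummer sequence,
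$$\Br(X)/\Br_0(X)=H^2(\bar X,\mu_\infty)^{\Gamma_k}/I,$$
where $I$ is the image of $\Pic(X)\otimes\Q/\Z$. Now $\Pic(X)$ has finite index
in $\Pic(\bar X)^{\Gamma_k}$, and $H^1(\Gamma_k,\Pic(\bar X))$ is finite. So
$I$ is the maximal divisible subgroup of
$(\Pic(\bar X)\otimes\Q/\Z)^{\Gamma_k}$. Since $I$ is divisible and
$H^2(\bar X,\mu_\infty)[n]=H^2(\bar X,\mu_n)$, we obtain (i).

The variety $\bar Y$ is the product of the conjugates of $\bar X$. As these
have no $H^1$, the K\"unneth formula shows that the $\Gamma_\Q$-modules
$H^2(\bar Y,\mu_\infty)$ and $\Pic(\bar Y)$ are induced from the corresponding
$\Gamma_k$-modules for $\bar X$. Taking invariants gives the isomorphism in
(ii). It is induced by pullback along $Y_k\to X$ followed by corestriction
along $Y_k\to Y$, and corestriction preserves local invariants.
\end{proof}

A \emph{box} in $X(\A_k)$ is given by conditions at finitely many places $p$ of
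$\Q$. The condition at $p$ is that $x_p\in X(k\otimes\Q_p)$ have a vector of
homogeneous coordinates at distance less than $|\rho|_p$ from a given vector in
$k^{N+1}$. Here $\rho\in\Q^*$ is given, and distance refers to the basis of
powers of $\theta$. Boxes form a basis of the topology.

\begin{theo}
\label{main}
For $X$ as in Assumption \ref{assumption} and $B=\Br^{(n)}(X)$, there are
efficient algorithms for the following tasks.
\begin{itemize}
\item[(i)] From the equations of $X$, produce boundedly many Azumaya algebras
$A_1,\dots,A_r$ on $Y$ that represent all elements of $B/\Br_0(X)$.
\item[(ii)] Given also an unfactored integer $\Delta$ divisible by the bad
primes, and a $\Delta$-adic point and a real point of $Y$ of degree at most
$d$, compute $\langle A_i,x\rangle$ for all $i$. Here $x$ is any adelic point
with the given components; its other components do not affect the values.
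\item[(iii)] Given instead a list of primes containing the bad ones, compute
$X(\A_k)^B$. That is, produce a finite set $S$ of places of $\Q$, outside which
$Y$ has local points, and a vector $b\in(\Q/\Z)^r$, such that
$$X(\A_k)^B=\Bigl\{x\Bigm|\sum_{p\in S}\ev_p(x_p)=b\Bigr\},\qquad
\ev_p(y):=(\inv_pA_i(y))_{i}.$$
Moreover, list $\ev_p(Y(\Q_p))$ for each $p\in S$, and decide whether
$X(\A_k)^B$ is empty and whether it meets a given box.
\end{itemize}
If $d!$ divides $n$ and Picard data are supplied, the same holds for
$B=\Br_1(X)$.
\end{theo}

\begin{coro}
\label{corofull}
For a suitable $n$, depending only on $d$, we have
$\Br_1(X)\subset\Br^{(n)}(X)$, and also $\Br^{(n)}(X)=\Br(X)$ whenever
$H^2(X,\cO_X)=0$. In particular, for rationally connected $X$, Theorem
\ref{main} computes $X(\A_k)^{\Br}$ from the equations and the bad primes.
\end{coro}

\begin{proof}
The manifolds $X(\C)$ fall into finitely many homeomorphism types. So the rank
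of $\Pic(\bar X)$ is bounded, and by Minkowski's theorem so is the order of the
finite group through which $\Gamma_k$ acts on it. That order kills
$\Br_1(X)/\Br_0(X)=H^1(\Gamma_k,\Pic(\bar X))$. If $H^2(X,\cO_X)=0$, then
$\Br(\bar X)\cong H^3(X(\C),\Z)_{\rm tors}$ has bounded order as well.
\end{proof}

Norm equations are usually decided by computing $S$-units \cite{simon}. In
bounded degree this is unnecessary, even when the Hasse norm principle fails.

\begin{coro}
Let $k$ be as in Assumption \ref{assumption}. Let $P\in\Z[\theta][z]$ be monic
and separable of degree $e\le d$, and let $a\in\Z[\theta]$ be nonzero. Given
the primes dividing $\disc(g)\,\Nm_{k/\Q}(a\,\disc P)$, we can efficiently
decide whether $a$ is a norm from $k[z]/(P)$.
\end{coro}

\begin{proof}
The torus $T_0=\{x_1\cdots x_e=1\}$ has a smooth projective
$T_0\rtimes\mathfrak S_e$-equivariant compactification over $\Z$, given by an
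invariant fan \cite{cths}, and this carries an invariant ample divisor. By
twisting, we compactify the universal norm equation to a smooth projective
scheme over the space of pairs $(P,a)$ with $a\,\disc P$ invertible. Fix
equations for it. The fiber at the input is geometrically rational, has bounded
degree, and has good reduction outside the given primes. By \cite{sansuc}, $a$
is a norm if and only if the Brauer--Manin set of this fiber is nonempty.
\end{proof}

\begin{rema}
\label{remafactor}
Step 3 below gives an integer of $O(h)$ bits divisible by all bad primes. So,
without the list of primes, task (iii) costs a single factorization. This cost
is unavoidable. Consider the Ch\^atelet surfaces
$$y^2-az^2=x^3-x,$$
which have rational points and carry the Brauer class $(a,x)$. Let $p$ be a
large prime with $v_p(a)$ odd. By Weil's estimate, $x^3-x$ is a nonzero square
modulo $p$ both for some quadratic residue $x$ and for some nonresidue $x$. So
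$(a,x)$ is not constant on the $\Q_p$-points, and every set $S$ as in (iii),
for $n=2$, contains $p$. Any algorithm for (iii) that is not given the bad
primes therefore factors integers.
\end{rema}

\section{Computing the obstruction}
\label{sec:procedure}

We deduce Theorem \ref{main} from three propositions, which are proved in
Sections \ref{sec:factored}--\ref{sec:local}. In them, $T$ is a fixed affine
$\Q$-scheme of finite type.

\begin{prop}
\label{killH3}
Let $\ell$ be a prime, $M$ a finite $\ell$-primary $\Gamma_\Q$-module split by
$\Q(\mu_{\ell^\infty})$, and $\kappa\in H^3(T,M)$. There is a morphism
$T'\to T$ with $\kappa|_{T'}=0$ that is locally feasible, and is feasible on
$\{t\in T(\Q)\mid\kappa(t)=0\}$.
\end{prop}

\begin{prop}
\label{jacobi}
Fix $\beta\in H^2(T,\mu_m)$. Given $\Delta$ and a $\Delta$-adic point $x$ of
$T$ of bounded degree, we can efficiently compute
$\sum_{p\mid\Delta}\inv_p\beta(x_p)$.
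\end{prop}

\begin{prop}
\label{decide}
Fix a first-order formula built from polynomial equations over $\Q$, relations
$|x|\le|y|$, and conditions $\inv A(y)=\lambda$. Here $A$ is a fixed Azumaya
algebra on a fixed $\Q$-scheme of finite type, and $\lambda\in\Q/\Z$ is fixed.
Given a place $p$ and rational values of the free variables, we can efficiently
decide whether the formula holds in $\Q_p$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1.} (Families) We may fix $N$, the degree of $g$, and the number and
degrees of the equations. The input is then a rational point $t$ of an affine
space. Consider the constructible locus where $g$ is separable and the
equations define a smooth geometrically irreducible scheme over each root of
$g$. Stratify it so that, on each stratum $T$, the equations define a flat
scheme $\cX$ over the finite \'etale $T$-scheme $\cK=\{g=0\}$. We keep only
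strata that contain an input, and work with the one containing $t$.

The morphism $f\colon\cY=R_{\cK/T}\cX\to T$ is smooth and projective, with
geometrically connected fibers. For each $m$, the locally constant sheaf
$R^1f_*\mu_m$ vanishes at $t$, hence everywhere. For any such family, over a
base $U$, the Leray spectral sequence gives an exact sequence
\begin{equation}
\label{leray}
H^2(U,\mu_m)\to H^2(\cY_U,\mu_m)\to H^0(U,R^2f_*\mu_m)
\stackrel{\partial}\longrightarrow H^3(U,\mu_m),
\end{equation}
functorial in $U$ and in $\mu_m$.

\medskip\noindent
\emph{Step 2.} (Brauer classes) Let $H\to T$ be the finite \'etale scheme
representing $R^2f_*\mu_n$. Its rational points over $t$ form the group
$H^2(\bar Y,\mu_n)^{\Gamma_\Q}$. We can list them efficiently, since each
coordinate on $H$ satisfies a fixed monic equation over $\cO(T)$.

Let $s\in H^0(H,R^2f_*\mu_{2n})$ be the image of the tautological section. Then
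$\partial s$ comes from $H^3(H,\mu_n)$. The map
$H^3(\Q,\mu_n)\to H^3(\Q,\mu_{2n})$ is zero: by restriction to $\R$ and
periodicity, it is the squaring map $\R^*/\R^{*n}\to\R^*/\R^{*2n}$. So
$\partial s$ vanishes at every rational point of $H$.

Apply Proposition \ref{killH3} to the primary components of $\partial s$ in
turn, and then stratify. We get a morphism $\coprod W\to H$, feasible on
$H(\Q)$, with each $W$ smooth, connected and affine. By \eqref{leray}, on each
$W$ there is a class $\alpha\in H^2(\cY_W,\mu_{2n})$ lifting $s$. By Gabber's
theorem \cite[\S4.2]{ctsbook}, its Brauer class is that of an Azumaya algebra.
Fix one, with a presentation by structure constants on a finite affine cover.

The algorithm lifts each rational point of $H$ over $t$ to a point
$w\in W(\Q)$, for some $W$, and specializes the algebra at $w$. By Lemma
\ref{describe}, this proves (i).

If Picard data are supplied, we include their coefficients among the parameters
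in Step 1. We stratify so that they define a finite \'etale $\cK'\to\cK$ and
relative Cartier divisors on $\cX\times_\cK\cK'$. Pull these back to
$\cY\times_T\cK'$. Their classes are $T$-morphisms $\cK'\to H$, whose images
generate an open and closed subgroup scheme of $H$. Its geometric fiber at $t$
is $\Pic(\bar Y)/n$. We retain only the points of $H$ in this subgroup scheme.
They account for all of $\Br_1(X)/\Br_0(X)$, because that group is killed by
$[K:k]$, which divides $n$. The remaining steps are unchanged.

\medskip\noindent
\emph{Step 3.} (Calibration) Let $A$ be one of the algebras, obtained from
$w\in W(\Q)$. If $p$ is not bad, then $\inv_pA$ is constant on $Y(\Q_p)$;
compare \cite{ctsgood}. Indeed, $Y$ has a smooth proper model over $\Z_p$, and
$H^3(\Z_p,\mu_n)=0$. By \eqref{leray}, $A$ differs by an element of $\Br(\Q_p)$
from a class on that model, and $\Br(\Z_p)=0$. Call the constant $c_p$. It may
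be nonzero at primes that we cannot find, and we must compute the sum of these
contributions.

Let $\cP$ be the quasi-projective $\Z$-scheme whose points over a ring $R$ are
the following pairs: a monic polynomial $g$ of the fixed degree with invertible
discriminant, and a smooth closed subscheme of $\PP^N_{R[\theta]/(g)}$ with
geometrically connected fibers and the Hilbert polynomial of $X$. It is a Weil
restriction of an open part of the Hilbert scheme. The family $\cY$ is pulled
back from a smooth proper family over $\cP$. The input gives a point of
$\cP(\Q)$ that is integral at every prime that is not bad. Conversely,
spreading out $T\to\cP_\Q$ shows that the bad primes divide a fixed multiple of
the common denominator of the coordinates of $t$ in the affine variety $T$.

By resolution of singularities, $W$ is a dense open subscheme of a smooth
variety $\overline W$ that is proper over $\cP_\Q$. The family $\cY_W$ extends
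to $\overline W$, still with $R^1f_*\mu_{2n}=0$. The section $s$ also extends,
because $\overline W$ is normal. The class
$\partial s\in H^3(\overline W,\mu_{2n})$ vanishes on $W$. On a smooth variety,
a generically trivial class is Zariski locally trivial \cite{bo}. Hence there
are an affine open cover $W=U_0,U_1,\dots,U_q$ of $\overline W$, and classes
$\alpha_j\in H^2(\cY_{U_j},\mu_{2n})$ lifting $s$, with $\alpha_0=\alpha$. By
\eqref{leray},
$$\alpha-\alpha_j=f^*\beta_j,\qquad \beta_j\in H^2(W\cap U_j,\mu_{2n}),\qquad
\beta_0=0.$$

Spread out the proper morphism $\overline W\to\cP_\Q$, the cover $(U_j)$ with
its affine coordinates, and the classes $\alpha_j$ over $\Z[1/m_0]$. Choose
$m_0$ divisible by $2n$ and suitable for all $W$. By Lang--Weil and Hensel's
lemma, we may also assume that $Y(\Q_p)\neq\emptyset$ whenever $p\nmid m_0$ is
not bad. For such $p$, the valuative criterion gives $w\in U_j(\Z_p)$ for some
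$j$. Then $\alpha_j$ vanishes on $Y(\Q_p)$, so
$$c_p=\inv_p\beta_j(w).$$

Let $N_j$ be the common denominator of the coordinates of $w$ in $U_j$, with
$N_j=0$ if $w\notin U_j(\Q)$. Then $w\in U_j(\Z_p)$ if and only if
$p\nmid N_j$. Suppose that $\Delta$ is divisible by the bad primes. For
$j\ge1$, let $\Delta_j$ be the largest divisor of $\gcd(N_0,\dots,N_{j-1})$
prime to $m_0\Delta N_j$; it is computed by gcds. We obtain
\begin{equation}
\label{tail}
\sum_{p\nmid m_0\Delta}c_p=\sum_{j\ge1}\ \sum_{p\mid\Delta_j}\inv_p\beta_j(w),
\end{equation}
where $p$ runs over finite primes. Proposition \ref{jacobi} computes the
right-hand side efficiently.

\medskip\noindent
\emph{Step 4.} (The remaining places) For (ii), apply Proposition \ref{jacobi}
to $\alpha$, on a stratification of $\cY_W$. This gives the contribution of the
primes dividing $\Delta$. Proposition \ref{decide} gives the contribution of
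the real place, and the constants $c_p$ for $p\mid m_0$, $p\nmid\Delta$. It
remains to add \eqref{tail}.

For (iii), let $\Delta$ be the product of the listed primes and of those
occurring in the box. Let $S$ consist of $\infty$ and the primes dividing
$m_0\Delta$. The coordinates of $-b$ are the sums \eqref{tail}. Each $\ev_p$
takes values in the bounded group $(\frac1{2n}\Z/\Z)^r$. By Proposition
\ref{decide}, we can test which values occur on $Y(\Q_p)$, and which occur on
the $p$-component of the box. Finally we add these sets of values, one place at
a time, and check whether the sum contains $b$.
\end{proof}

\section{Factored elements}
\label{sec:factored}

In this section $F=\Q(\mu_m)$ is fixed, of degree $D$. An element of $F^*$ is
\emph{factored} if it is given together with the prime factorization of its
ideal.

\begin{lemm}
\label{linear}
Let $\lambda\in\{-1,2\}$. Given coprime nonzero $x,y\in\cO_F$, we can
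efficiently find factored $r,s,w\in\cO_F$, prime to $xy$, such that
$$xr+ys=w,\qquad \|w/(xr)-\lambda\|<1.$$
\end{lemm}

\begin{proof}
Put $P=|\Nm(xy)|$, $R=CP^2$ and $J=(3R)^D$, where $C$ is a large fixed integer.

Following Kalai \cite{kalai} (see \cite{charles} for number fields), choose an
integer $j_1$ uniformly in $[1,J]$, then $j_2$ uniformly in $[1,j_1]$, and so
on until $1$ is reached. The expected length of this sequence is $O(\log J)$.
The multiplicities in it of the integers $j\in[2,J]$ are independent, and $j$
occurs exactly $i$ times with probability $j^{-i}(1-1/j)$.

Generate $D$ such sequences. Each time that $j$ occurs in the $i$th sequence,
record the $i$th prime ideal of norm $j$, in a fixed ordering, if there is one.
The product of the recorded primes equals a given integral ideal $\fa$ of norm
at most $J$ with probability
$$\frac1{\Nm\fa}\prod_{\Nm\fp\le J}\Bigl(1-\frac1{\Nm\fp}\Bigr)
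\gg\frac1{\Nm\fa\cdot\log R},$$
by Mertens' theorem for $F$. If the product $\fa$ is principal and has norm at
most $J$, take the generator of $x\fa$ given by (F1). Multiply it by a random
member of a large fixed finite set of units, and call the result $xr$. In this
way each $r\in\cO_F$ for which all conjugates of $xr$ have absolute value in
$[R/2,3R]$ is obtained, in factored form, with probability
$\gg|\Nm x|/(R^D\log R)$.

Choose $s$ independently in the same way, using $y$. Put $w=xr+ys$. Accept if
$|\Nm w|$ is a prime power, so that we can factor $w$, and if the conditions of
the lemma hold. Otherwise repeat.

We bound the probability of acceptance. By the prime number theorem for
elements \cite{mitsui}, there are $\gg R^D/\log R$ prime elements $w$ with
$\|w-\lambda R\|\le R/10$. Only $O(\log P)$ of them divide $xy$; fix one that
does not. Exactly $\varphi(xy)$ classes of $r$ modulo $xy^2$ make
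$s=(w-xr)/y$ integral and $rs$ prime to $xy$. Here $\varphi$ is Euler's
function for $\cO_F$, and $\varphi(xy)\gg P/\log R$. Since $x^2y^2$ divides
$P^2$, each class contains $\gg R^D/P^2$ elements $r$ with $\|xr-R\|\le R/10$.
For these $r$ we have $\|w/(xr)-\lambda\|\le1/3$, and all conjugates of $xr$
and $ys$ have absolute value in $[R/2,3R]$. So the probability of acceptance is
$$\gg\frac{R^D}{\log R}\cdot\frac{R^D}{P\log R}\cdot
\frac{P}{R^{2D}(\log R)^2}=\frac1{(\log R)^4}.$$
As $\log R=O(h)$, the algorithm is efficient.
\end{proof}

We need identities between symbols that remain valid in families. A
\emph{certificate} is a tuple $u_1,u_2,\dots$ in $F^*$, with a list of
relations of the following kinds:
\begin{itemize}
\item[(R1)] an equation $\prod u_i^{n_i}=\pm1$;
\item[(R2)] an equation $u_i+u_j=1$;
\item[(R3)] an explicit isomorphism
$(u_i,u_j)\otimes(u_{i'},u_{j'})^{\rm op}\to M_{m^2}(F)$.
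\end{itemize}
Its \emph{shape} is the list of indices, exponents and signs. The certificate
\emph{proves} an identity between symbols in $-1$ and the $u_i$ if that
identity holds for every certificate of the same shape over every field
containing $F$. To \emph{certify} an identity is to produce efficiently a
certificate that proves it, with shape in a fixed finite list. We may thus use
multilinearity, anticommutativity, and the rules $(u,1-u)=(u,-u)=0$.

\begin{lemm}
\label{onefactored}
Given $a,b\in F^*$, we can certify an identity $(a,b)=\sum_i(f_i,u_i)$, with
boundedly many terms, in which each $f_i$ is factored.
\end{lemm}

\begin{proof}
Write $a\cO_F=\prod\fc_t^{i_t}$ and $b\cO_F=\prod\fc_t^{j_t}$, with pairwise
coprime integral ideals $\fc_t$. For $0\le i,j<m$, let $\fc_{ij}$ be the
product of those $\fc_t$ with $(i_t,j_t)\equiv(i,j)$ modulo $m$. By (F2) we
find primes $\fq_{ij}$ and pairwise coprime generators $x_{ij}$ of the ideals
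$\fc_{ij}\fq_{ij}$. The ideal $a\prod\fc_{ij}^{-i}$ is the $m$th power of a
known ideal, and similarly for $b$. Applying (F2) to these two ideals, we get
$$a=f\,a_1^m\prod x_{ij}^{\,i},\qquad b=f'\,b_1^m\prod x_{ij}^{\,j},$$
with $f$ and $f'$ factored. Since $(x,x)=(-1,x)$, it remains to treat $(x,y)$
for coprime $x,y\in\cO_F$. Lemma \ref{linear} gives $(xr/w,\,ys/w)=0$, whence
$$(x,y)=(w/r,\,ys/w)+(s/w,\,x).$$
Both first entries are factored.
\end{proof}

\begin{lemm}
\label{partialsum}
Given $a,b\in F^*$ and $\Delta$, we can efficiently compute
$\sum_{v\mid\Delta}\inv_v(a,b)$.
\end{lemm}

\begin{proof}
By Lemma \ref{onefactored} we may assume that $a$ is factored. Compute by gcds
the part $\fb$ of $b\cO_F$ supported above $\Delta$. By (F2), find a prime
$\fq$ and a generator $b_1$ of $\fb\fq$. Let $\Sigma$ consist of $\fq$, the
places dividing $m\infty$, and the primes occurring in $a$. For
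$v\notin\Sigma$, the invariant of $(a,u)$ depends only on $v(u)$. So
$\inv_v(a,b_1)$ equals $\inv_v(a,b)$ if $v\mid\Delta$, and is zero otherwise.
By reciprocity, the required sum is
$$\sum_{v\in\Sigma,\ v\mid\Delta}\inv_v(a,b)-\sum_{v\in\Sigma}\inv_v(a,b_1),$$
and (F3) applies.
\end{proof}

\section{Cyclic algebras}
\label{sec:cyclic}

In this section and the next, $\ell$ is a fixed prime, $F=\Q(\mu_\ell)$, and
symbols are taken modulo $\ell$. The first lemma is essentially the theorem of
Ivanyos, R\'onyai and Schicho \cite{irs}, which is stated there with a
factoring oracle. We recall the argument, to show that the primes in $\Sigma$
are all that it needs.

\begin{lemm}
\label{split}
Fix $q$. Suppose that we are given an $F$-algebra $A\cong M_q(F)$ by structure
constants, a finite set $\Sigma$ of primes, and an Azumaya
$\cO_{F,\Sigma}$-order in $A$. Then we can efficiently find an isomorphism
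$A\to M_q(F)$.
\end{lemm}

\begin{proof}
Take an $\cO_F$-lattice that spans the given order. Its left order is maximal
outside $\Sigma$, so we know the primes dividing its discriminant. The
algorithm of \cite{ir} then enlarges it to a maximal order $\Lambda$. Starting
from a maximal order, we find an idempotent $\epsilon$ of rank one, by
induction on $q$. The action of $A$ on $A\epsilon$ gives the isomorphism.

Choose an isomorphism $A\otimes_\Q\R\cong M_q(F\otimes_\Q\R)$ as a fixed
semialgebraic function, defined over $\Q$, of the structure constants. Its
entries are algebraic numbers of bounded degree and logarithmic height $O(h)$.
The Frobenius norm makes $\Lambda$ a Euclidean lattice. Its covolume is fixed,
because all maximal orders of $M_q(F)$ have the same discriminant. Lattice
reduction gives a $\Z$-basis $(b_i)$ of $\Lambda$ with $\prod|b_i|$ bounded.

The norm is submultiplicative and $\Lambda$ is discrete, so an element of
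$\Lambda$ of norm less than $1$ is nilpotent. Suppose that all $b_i$ are
invertible in $A$. Then $1\le|b_i|\ll1$ for all $i$. The products $b_ib_j$, and
the elements of a fixed basis of $\cO_F$, therefore have bounded integer
coordinates. There are finitely many possibilities for these, and we look up
$\epsilon$ in a table.

Otherwise some $Ab_i$ is a proper nonzero left ideal. By linear algebra we
write it as $A\epsilon'$, with $\epsilon'$ idempotent. Then
$\epsilon'A\epsilon'\cong M_{q'}(F)$ with $q'<q$. The endomorphisms of the
$\Lambda$-lattice $\Lambda\cap A\epsilon'$ form a maximal order in
$\epsilon'A\epsilon'$ \cite[\S21]{reiner}, and the induction applies.
\end{proof}

The next proof uses the filtration of Gras \cite{gras}. The ideals that occur
in it are never factored.

\begin{lemm}
\label{slot}
Let $a,b,f\in F^*$ be factored. Suppose that $E=F(f^{1/\ell})$ has degree
$\ell$ and splits $(a,b)$. Then we can efficiently find $e\in F^*$ and an
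isomorphism $(a,b)\otimes(f,e)^{\rm op}\to M_{\ell^2}(F)$.
\end{lemm}

\begin{proof}
Let $\Sigma$ consist of the primes occurring in $\ell$, $a$, $b$ or $f$, and a
fixed set of primes generating the class group of $F$. Then $\cO_{F,\Sigma}$ is
principal, and (F1) gives generators of its ideals and of its unit group $U$.
We can compute $\cO_E$, since $f$ is factored. Below, ideals are fractional
ideals of $\cO_{E,\Sigma}$, and $C$ is their class group, written additively.

Write the algebra $(f,y)$ as $\bigoplus_{i<\ell}Ej^i$, with $j^\ell=y$ and
$jx=\sigma(x)j$, where $\sigma$ generates $\mathrm{Gal}(E/F)$. Put
$\pi=1-\sigma$. The element $1+\sigma+\dots+\sigma^{\ell-1}$ kills $C$, so
\begin{equation}
\label{ellpi}
\ell M\subset\pi M\quad\text{for every $\Z[\sigma]$-submodule $M\subset C$.}
\end{equation}

Suppose that $y$ generates $\Nm_{E/F}\fa$. Then
$\bigoplus_{i<\ell}(\fa^{-1}j)^i$ is an $\cO_{F,\Sigma}$-order in $(f,y)$. It
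is Azumaya: locally it is a cyclic algebra formed with an unramified extension
and a unit. In particular, $(f,y)$ is unramified at the primes outside
$\Sigma$. The rule $\fa\mapsto(f,y)$ defines a homomorphism
$$\gamma\colon C\to\Br(F)[\ell]/(f,U),$$
which vanishes on $\pi C$. We compute it by (F3) and linear algebra over
$\F_\ell$.

\emph{Division by $\pi$.} If $\gamma(\fa)=0$, linear algebra gives a generator
$y$ of $\Nm_{E/F}\fa$ with $(f,y)=0$. Lemma \ref{split} yields a module for
$(f,y)$ of dimension $1$ over $E$. For a nonzero vector $v$, write $jv=xv$ with
$x\in E$; then $\Nm_{E/F}\,x=y$. The ideal $\fb=x^{-1}\fa$ has trivial norm, so
$$\fc=\cO_{E,\Sigma}+\fb+\fb^{1+\sigma}+\dots+
\fb^{1+\sigma+\dots+\sigma^{\ell-2}}$$
satisfies $\fb\fc^\sigma=\fc$. Thus $\pi[\fc]=[\fa]$.

\emph{Generators of $C[\pi]$.} Find generators $y_1,\dots,y_q$ of
$\{y\in U\mid(f,y)=0\}$ modulo $U^\ell$, with $q=O(h)$. The construction above,
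with $\fa$ trivial and $y=y_i$, gives $x_i$ and $\fc_i$. The classes
$c_i=[\fc_i]$ generate $C[\pi]$. Indeed, suppose that
$\fc^{1-\sigma}=(x^{-1})$. Then $\Nm_{E/F}\,x=u^\ell\prod y_i^{n_i}$ with
$u\in U$. By Hilbert 90, $x=u\,z^{1-\sigma}\prod x_i^{n_i}$ for some
$z\in E^*$. The ideal $z\fc\prod\fc_i^{-n_i}$ is then $\sigma$-invariant. It
comes from $\cO_{F,\Sigma}$, because $E/F$ is unramified outside $\Sigma$, so
it is principal.

\emph{Iteration.} Suppose that $c_1,\dots,c_q$ generate a
$\Z[\sigma]$-submodule $M\supset C[\pi]$. By elementary operations, arrange
that $\gamma(c_1),\dots,\gamma(c_s)$ are linearly independent and that
$\gamma(c_i)=0$ for $i>s$. For each $i>s$, replace $c_i$ by a class $c_i'$ with
$\pi c_i'=c_i$. The new list generates a module $M'\supset M$.

We claim that $\pi c\in M$ implies $c\in M'$. Write $\pi c=\sum\rho_ic_i$ with
$\rho_i\in\Z[\sigma]$. Applying $\gamma$ shows that $\rho_i\in(\ell,\pi)$ for
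$i\le s$. By \eqref{ellpi}, $\pi c\in\pi M'$. So $c\in M'+C[\pi]=M'$.

After $t$ rounds we therefore have $M\supset C[\pi^t]$. Choose $t$ with
$2^t\ge|C|$. Minkowski's bound allows $t=O(\log|\disc E|)=O(h)$. Then
$C=C[\pi^t]+\pi^tC$, so the $\gamma(c_i)$ span $\gamma(C)$. The number of
generators never grows, and we reduce the ideals after each operation. So the
iteration makes $O(h^2)$ calls to Lemma \ref{split}, on inputs of size $O(h)$.

\emph{Conclusion.} Since $E$ splits $(a,b)$, we have $(a,b)=(f,y)$ for some
$y$. At the primes outside $\Sigma$ this class is trivial, so $y$ is a local
norm. Hence $y$ generates the norm of an ideal, and the class of $(a,b)$ lies
in $\gamma(C)$. Linear algebra now gives a reduced ideal $\fa$ and a generator
$e$ of its norm, of size $O(h)$, with $(f,e)=(a,b)$ in $\Br(F)$. Both algebras
have known Azumaya $\cO_{F,\Sigma}$-orders, and Lemma \ref{split} finishes the
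proof.
\end{proof}

\section{Trivializing classes of degree three}
\label{sec:H3}

\begin{lemm}
\label{symbol}
Given $a,b,c\in F^*$, we can certify an identity
$(a,b,c)=\varepsilon\cdot(-1,-1,-1)$, where $\varepsilon\in\{0,1\}$, and
$\varepsilon=0$ if $\ell$ is odd.
\end{lemm}

\begin{proof}
Apply Lemma \ref{onefactored} to the first two entries, and then to the last
two entries of each resulting symbol. We may thus assume that $a$ and $b$ are
factored.

If $\ell=2$, separate each entry into its sign and its absolute value, and
expand. In a term with last entry $-1$, all entries are factored. Unless that
term is $(-1,-1,-1)$, we can move a positive entry to the last place. It
therefore suffices to certify $(a,b,c)=0$ for $a,b$ factored, with $c>0$ if
$\ell=2$.

Let $S$ be the set of primes occurring in $\ell$, $a$ or $b$. Call $f\in F^*$
\emph{admissible} if it is factored, if $\ell\nmid v(f)$ for all $v\in S$, and
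if $f<0$ when $\ell=2$. Then $F(f^{1/\ell})$ has degree $\ell$ and splits
$(a,b)$ at every place, hence globally. Lemma \ref{slot} certifies
$(a,b)=(f,e)$, and therefore
\begin{equation}
\label{twozero}
(a,b,1-f)=0,\qquad(a,b,-f)=0.
\end{equation}

After multiplying by an $\ell$th power, we may assume that $c$ is integral.
Using (F2), write $c=c_1c_2$, where $c_1$ is factored and $c_2\in\cO_F$ is
prime to $S$. If $\ell=2$, take both positive. By \eqref{twozero}, it is enough
to write each $c_i$ as $(1-f)/f'$, with $f$ and $-f'$ admissible. When
$\ell=2$, the condition $f<0$ already implies $-f'<0$.

For $c_2$, use (F2) to find a factored $x\in\cO_F$, prime to $c_2$, with
$v(x)=1$ for all $v\in S$. Apply Lemma \ref{linear} with $y=c_2$ and
$\lambda=-1$. Put
$$f=\frac w{xr},\qquad f'=\frac{1-f}{c_2}=-\frac s{xr}.$$
Both are factored and have valuation $-1$ at each $v\in S$, and $f<0$ if
$\ell=2$.

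For $c_1$, let $S'=\{v\in S\mid\ell\nmid v(c_1)\}$. Use (F2) to find coprime
factored $x,y\in\cO_F$ such that $(v(x),v(y))$ equals $(1,0)$ on $S'$ and
$(0,1)$ on $S\smallsetminus S'$. Apply Lemma \ref{linear} with $\lambda=2$. Put
$$f=-\frac{xr}{ys},\qquad f'=\frac{1-f}{c_1}=\frac w{ysc_1}.$$
Both are factored, and $f<0$ if $\ell=2$. The pair $(v(f),v(f'))$ equals
$(1,-v(c_1))$ on $S'$ and $(-1,-1-v(c_1))$ on $S\smallsetminus S'$. So $f$ and
$-f'$ are admissible.
\end{proof}

We record an approximation procedure, valid for any fixed cyclotomic field
$F'$ and integer $m$. Let $\iota\colon L\to\Q_\Delta$ be as in Section
\ref{sec:prelim}, and let $a\in(F'\otimes L)^*$. Let $Q$ be a common
denominator of $a$ and $a^{-1}$. Computing $\iota(a)$ modulo $Q(m\Delta)^2$, we
efficiently find $a_0\in F'^*$, positive if $F'=\Q$, with
\begin{equation}
\label{approx}
\iota(a)/a_0\in1+(m\Delta)^2(\cO_{F'}\otimes\Z_\Delta).
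\end{equation}
The binomial series gives an $m$th root of this quotient, to any precision. The
root is a $\Q_\Delta$-point of the finite \'etale $L$-scheme of $m$th roots of
$a/a_0$ in $F'\otimes L$. So it is given by a $\Delta$-adic point of bounded
degree, which we can find efficiently.

\begin{proof}[Proof of Proposition \ref{killH3}]
Since $[F:\Q]$ is prime to $\ell$, it suffices to kill $\kappa$ on $T'_F$. The
group $\Gamma_F$ acts on $M$ through an $\ell$-group, so $M$ has a filtration
with quotients $\Z/\ell$. We prove the statement for all $\Gamma_F$-modules
with such a filtration and all $\kappa\in H^3(T_F,M)$, by induction on $|M|$.

Let $M=\Z/\ell$. Over a field containing $F$, every class in $H^3(-,\Z/\ell)$
is a sum of symbols, by the norm residue theorem \cite{voevodsky}. After a
stratification we may therefore write
$$\kappa=\sum_i(a_i,b_i,c_i),\qquad a_i,b_i,c_i\in\cO(T_F)^*.$$
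The certificates of a given shape are the points of an affine $F$-scheme of
finite type. For each $i$, choose a shape from the list in Lemma \ref{symbol},
proving $(u_1,u_2,u_3)=\varepsilon_i\cdot(-1,-1,-1)$. By Weil restriction there
is an affine $T$-scheme parametrizing the following data, for each $i$: a
certificate of the chosen shape, and $\ell$th roots of $a_i/u_1$, $b_i/u_2$,
$c_i/u_3$.

Take the disjoint union of these schemes, over all choices with
$\sum\varepsilon_i$ even. For each of its residue fields $\Omega$, the class
$\kappa$ vanishes over $\Omega\otimes F$. So $\kappa$ vanishes on $T'_F$, for
some stratification $T'$ of the union.

To lift $t\in T(\Q)$, apply Lemma \ref{symbol} to each triple
$(a_i(t),b_i(t),c_i(t))$, and take all roots equal to $1$. If $\kappa(t)=0$,
then $\sum\varepsilon_i$ is even, because $(-1,-1,-1)\ne0$ over $\R$ when
$\ell=2$. To lift a $\Delta$-adic point, approximate the values of
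$a_i,b_i,c_i$ as in \eqref{approx}, extract the roots, and apply Lemma
\ref{symbol} to the approximations. These are positive if $\ell=2$, so all
$\varepsilon_i$ vanish.

In general, take an exact sequence $0\to M'\to M\to\Z/\ell\to0$. The case just
treated gives $T_1\to T$ on which $\kappa$ is the image of a class
$\kappa'\in H^3(T_{1,F},M')$. For each $\eta$ in the finite group
$$\ker\bigl(H^3(F,M')\to H^3(F,M)\bigr),$$
apply the induction hypothesis to $\kappa'-\eta$. Let $T'$ be the disjoint
union of the resulting schemes. Then $\kappa$ vanishes on $T'_F$, and $T'\to T$
is locally feasible.

Suppose that $t_1\in T_1(\Q)$ lifts a point $t$ with $\kappa(t)=0$. Then
$\eta=\kappa'(t_1)$ lies in the kernel above, and we can lift $t_1$ once we
know $\eta$. For odd $\ell$ we have $H^3(F,M')=0$. For $\ell=2$ we have
$H^3(\Q,M')=H^3(\R,M')$, so $\eta$ depends only on the connected component of
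$T_1(\R)$ that contains $t_1$. This component is determined by the signs of
finitely many fixed polynomials.
\end{proof}

\section{Local invariants}
\label{sec:local}

\begin{proof}[Proof of Proposition \ref{jacobi}]
We may assume that $m$ is a prime power. Put $F=\Q(\mu_m)$, and define $M$ by
the exact sequence
$$0\to M\to\mathrm{Ind}_{\Gamma_F}^{\Gamma_\Q}\mu_m\to\mu_m\to0.$$
Apply Proposition \ref{killH3} to the boundary of $\beta$ in $H^3(T,M)$. After
a locally feasible base change, $\beta$ becomes the corestriction of a class
$\beta'\in H^2(T_F,\mu_m)$. By the Merkurjev--Suslin theorem \cite{ms}, after a
stratification we have $\beta'=\sum(a_i,b_i)$ with $a_i,b_i\in\cO(T_F)^*$. Then
$$\sum_{p\mid\Delta}\inv_p\beta(x_p)=
\sum_i\sum_{v\mid\Delta}\inv_v(a_i(x),b_i(x)),$$
where $v$ runs over primes of $F$. By \eqref{approx}, we can replace $a_i(x)$
and $b_i(x)$ by elements of $F^*$ without changing these invariants. Now apply
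Lemma \ref{partialsum}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decide}]
We first remove the conditions $\inv A(y)=i/m$. On a fixed affine cover, $A$ is
given by structure constants, so it is a first-order condition that $A(y)$ be a
matrix algebra. This suffices for $p=\infty$.

For finite $p$, find by random trials a monic $P\in\Z[z]$ of degree $m$ that is
irreducible modulo $p$. Compute $Q\in\Z[z]$, of degree less than $m$, with
$Q\equiv z^p$ modulo $(p,P)$. The Frobenius automorphism $\tau$ of
$L=\Q_p[z]/(P)$ is characterized by the congruence $\tau(z)\equiv Q$ modulo
$p$. The cyclic algebra $(L/\Q_p,\tau,p^{-i})$ has invariant $-i/m$. So
$\inv A(y)=i/m$ says that the tensor product of $A(y)$ with this algebra is a
matrix algebra. That is a fixed first-order condition, with $p$ and the
coefficients of $P$ and $Q$ as additional parameters.

It remains to decide a fixed formula in the language of valued fields. We
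eliminate quantifiers once and for all. For $p=\infty$, Tarski's theorem leaves
sign conditions on fixed polynomials in the parameters. For each fixed prime,
Macintyre's theorem \cite{macintyre} leaves conditions saying that a fixed
polynomial in the parameters is a $j$th power in $\Q_p$, with $j$ fixed. Both
kinds of condition can be tested efficiently.

For all sufficiently large $p$ simultaneously, Pas's theorem \cite{pas} leaves
a fixed Boolean combination of three kinds of condition on fixed polynomials in
the parameters: equations, Presburger conditions on their valuations, and
formulas in the field $\F_p$ on their leading $p$-adic digits. The Presburger
conditions reduce to linear inequalities and congruences. By Kiefe's theorem
\cite{kiefe}, a formula is equivalent, uniformly in finite fields, to a Boolean
combination of assertions that a one-variable polynomial has a root. The
coefficients of these polynomials are fixed polynomials in the free variables.
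Each such assertion is tested by taking a gcd with $z^p-z$, using repeated
squaring. This completes the proof, and with it the proof of Theorem
\ref{main}.
\end{proof}

\end{document}
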